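# A short proof of the van der Hofstad–Holmes limit theorems for self-interacting random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Hofstad and Holmes used a lace expansion to prove laws of large numbers and central limit theorems, with error bounds for the mean and variance, for three weakly self-interacting random walks. We give one short, self-contained proof for all three models. A telescoping sum shows that the walk forgets its history in total variation at a polynomial rate, and the limit theorems follow from the resulting covariance bound. All the error bounds are recovered or improved, and the dimension conditions in the central limit theorems drop by one.

## 1. Introduction

Let $S_n=X_1+\dots+X_n$ be one of the following walks on $\mathbb Z^d$. In each, $\beta\ge0$ measures the strength of the interaction.

**Reinforced random walk with drift (RRW).** Let $w_0\ge0$ be finitely supported on $\mathbb Z^d$, with $\sum_u u\,w_0(u)\ne0$. After $j$ crossings, the directed edge $(x,x+u)$ has weight $w_0(u)+\beta_1+\dots+\beta_j$, where $\sum_j|\beta_j|=\beta$. Steps are chosen with probabilities proportional to the current weights. Once-reinforcement is the case $\beta_j=0$ for $j\ge2$.

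**Excited random walk (ERW).** On its first visit to a site, the walk takes the unit step $u$ with probability $(1+\beta\,u\cdot e_1)/(2d)$. On later visits it takes a uniform unit step. Put $r=d-1$.

**Random walk in a partially random environment (RWRE).** Let $d=d_0+r$ with $d_0\ge1$. Each site carries an independent copy of a random probability vector $W$ on the unit vectors, which governs the steps from that site. Almost surely, the $2r$ steps in the last $r$ coordinates have equal weights, with a possibly random total of at least $\delta>0$, and $|W(u)-\mathbb EW(u)|\le\beta$ for all $u$. We consider the annealed law.

**Theorem 1.** *For RRW let $\alpha=3$. For ERW and RWRE assume $r\ge5$ and let $\alpha=(r-4)/2$. There are $\beta_0>0$ and $C$, depending only on $(d,w_0)$, on $d$, and on $(d_0,r,\delta)$ respectively, such that the following hold for $\beta\le\beta_0$.*

*(a) There is $\theta\in\mathbb R^d$ such that $S_n/n\to\theta$ almost surely and*
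$$|\mathbb ES_n-n\theta|\le C\sum_{j=1}^n j^{-\alpha}.$$

*(b) If $\alpha>1$, there is a matrix $\Sigma$ such that the covariance matrix of $S_n$ satisfies*
$$|\operatorname{Var}S_n-n\Sigma|\le C\sum_{j=1}^n j^{1-\alpha}.$$

*(c) If $\alpha>1$, then $(S_n-n\theta)/\sqrt n$ converges in law to $\mathcal N(0,\Sigma)$.*

*The speed $\theta$ lies in the convex hull of the steps. For ERW it is a multiple of $e_1$.*

This contains all five main theorems of van der Hofstad and Holmes [HH, Theorems 2.1–2.5]. They write the errors in the form $\theta n[1+O(\cdot)]$ and prove them as additive bounds. The orders of the additive errors compare as follows.

| Case | Mean, [HH] | Mean, here | Variance, [HH] | Variance, here |
|---|---|---|---|---|
| RRW | $1$ | $1$ | $1$ | $1$ |
| $r=5$ | $\sqrt n\log n$ | $\sqrt n$ | – | – |
| $r=6$ | $\log n$ | $\log n$ | – | – |
| $r=7$ | $\log n$ | $1$ | – | $\sqrt n$ |
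| $r=8$ | $1$ | $1$ | $\log n$ | $\log n$ |
| $r\ge9$ | $1$ | $1$ | $\log n$ | $1$ |

The central limit theorem needs $r\ge8$ in [HH] and $r\ge7$ here.

### Previous proofs

The proof in [HH] derives a lace expansion to all orders, bounds its diagrams model by model, and analyses the resulting recursion by two inductions in Fourier space. Other methods cover parts of Theorem 1, often in a wider range of parameters.

- For ERW, Bérard and Ramírez [BR] proved the strong law and an invariance principle for all $d\ge2$ and $0<\beta\le1$. Menshikov, Popov, Ramírez and Vachkovskaia [MPRV] generalised this. Both proofs construct regeneration times and control their tails through estimates on the range.
- For weakly reinforced walks with drift, Ioffe and Velenik [IV] proved local limit theorems by Ornstein–Zernike coarse graining.
- For RWRE in which the total weight of the last $r$ coordinates is deterministic, Bolthausen, Sznitman and Zeitouni [BSZ] used cut times to prove the strong law for $r\ge5$. They proved a central limit theorem for $r\ge13$, or $r\ge7$ under a symmetry assumption. Holmes and Sun [HS] extended the strong law to a random total weight. Neither paper needs $\beta$ small.

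I know of no proof other than [HH] of the central limit theorem for RWRE as defined above, and of no other proof that covers all three models with the error bounds. Once-reinforced walk without drift, treated by Elboim and Kozma [EK], is outside the scope of both the limit theorems of [HH] and this paper.

### What is new

The main new ingredient is Theorem 2, a total variation bound on how fast the walk forgets its history. Its proof starts from the same telescoping identity as the expansion in [HH, §3.1]. We apply the identity once, to an arbitrary bounded function of the distant future. This bounds the memory at time $2m$ in terms of the memory at time $m$, and the resulting inequality is a contraction.

Sections 2–4 give the complete proof of Theorem 1. They need no expansion coefficients, diagrams, Fourier induction, regeneration times or cut times. Apart from elementary probability, the only input is the standard bound [LL, Chapter 2]
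$$\sup_z\mathbb P(Z_j=z)\le C(j+1)^{-r/2}\tag{1.1}$$
for simple random walk $Z$ on $\mathbb Z^r$. Like [HH], the argument requires small $\beta$.

Section 5 is a complement. It recovers the formulas of [HH] for $\theta$ and $\Sigma$. It also proves the two abstract limit theorems of [HH], with one identity in place of the inductions.

## 2. The walk forgets its history

Let $U\subset\mathbb Z^d$ be a finite set of steps. A *history* is a finite word $\eta=u_1\cdots u_k$ in $U$, viewed as a path that ends at the origin. The set of sites from which it has taken a step is
$$R(\eta)=\{-(u_{j+1}+\dots+u_k):0\le j<k\}.$$

A self-interacting walk is specified by probability vectors $p(\cdot\mid\eta)$ on $U$, one for each history. Write $\xi_t$ for the word $X_1\cdots X_t$ and $\mathcal F_t=\sigma(\xi_t)$. The law $\mathbb P^\eta$ of the walk with history $\eta$ is defined by $S_0=0$ and
$$\mathbb P^\eta(X_{t+1}=u\mid\mathcal F_t)=p(u\mid\eta\xi_t).$$
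We write $\mathbb P$ when the history is empty. Under $\mathbb P$, given $\mathcal F_k$, the sequence $X_{k+1},X_{k+2},\dots$ has law $\mathbb P^{\xi_k}$.

We make two assumptions.

**(L) Weak local interaction.** The vector $p(\cdot\mid\eta)$ depends only on the list of steps that $\eta$ has taken from its endpoint. Moreover $\sum_u|p(u\mid\eta)-p(u\mid\eta')|\le\varepsilon$ for all $\eta,\eta'$.

**(T) Transience.** There are $\alpha,K>0$ and $\kappa\in\mathbb R^d$ such that, with $h(x)=\max(1,e^{\kappa\cdot x})$,
$$\mathbb E^\eta\sum_{t\ge s}\mathbf 1\{S_t=x\}\,h(S_s-S_t)\le\frac{K\,h(x)}{(s+1)^{1+\alpha}}$$
for all histories $\eta$, all $x\in\mathbb Z^d$ and all $s\ge0$.

For ERW and RWRE we will take $\kappa=0$, so that $h\equiv1$. Then (T) just bounds the expected number of visits to $x$ from time $s$ on. The weight $h$ is needed only for RRW.

We measure the influence of $\eta$ on the steps after time $n$ by
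$$\varphi(\eta,n)=\sup_f\big|\mathbb E^\eta f(X_{n+1},X_{n+2},\dots)-\mathbb Ef(X_{n+1},X_{n+2},\dots)\big|.$$
The supremum is over complex functions of finitely many steps with $|f|\le1$. Clearly $\varphi\le2$, and $\varphi$ is nonincreasing in $n$.

In this section and the next, constants $C$ depend only on $U,\alpha,K,\kappa$ and may change from line to line.

**Theorem 2.** *There is $\varepsilon_0=\varepsilon_0(U,\alpha,K,\kappa)>0$ such that, if (L) and (T) hold with $\varepsilon\le\varepsilon_0$, then*
$$\mathbb E\,\varphi(\xi_k,n)\le C\varepsilon(n+1)^{-\alpha}\qquad\text{for all }k,n\ge0.$$

*Proof.* Define
$$\|\eta\|=\sum_{x\in R(\eta)}h(x),\qquad \psi(n)=\sup_{\eta\ne\emptyset}\frac{\varphi(\eta,n)}{\|\eta\|}\le2,$$
$$G_s(\eta)=\mathbb E^\eta\sum_{t\ge s}\mathbf 1\{S_t\in R(\eta)\}\,h(S_s-S_t).$$

**Step 1: one inequality.** We claim that, with $m=\lfloor n/2\rfloor$,
$$\varphi(\eta,n)\le\varepsilon\,G_m(\eta)+C\varepsilon\,\psi(m)\sum_{s<m}G_s(\eta).\tag{2.1}$$
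The idea is that $\eta$ acts only when the walk visits $R(\eta)$. A visit after time $m$ is unlikely. An earlier visit alters one step, which the walk then has time $m$ to forget.

By monotonicity we may take $n=2m$. Let $F=f(X_{2m+1},\dots,X_N)$ with $|f|\le1$, and regard $F$ as a function of words of length $N$. For a word $\xi$ of length $t\le N$, put $g(\xi)=\mathbb E^\xi F(\xi X_1\cdots X_{N-t})$. Then $g(\emptyset)=\mathbb EF$, $g(\xi_N)=F$, and $g(\xi)=\sum_up(u\mid\xi)g(\xi u)$ when $t<N$. Hence
$$
\begin{aligned}
\mathbb E^\eta F-\mathbb EF&=\sum_{t<N}\mathbb E^\eta\big[g(\xi_{t+1})-g(\xi_t)\big]\\
&=\sum_{t<N}\mathbb E^\eta\sum_u\big[p(u\mid\eta\xi_t)-p(u\mid\xi_t)\big]\,g(\xi_tu).
\end{aligned}
$$
By (L), the last bracket, as a function of $u$, has $\ell^1$ norm at most $\varepsilon\mathbf 1\{S_t\in R(\eta)\}$. Since $|g|\le1\le h$, the terms with $t\ge m$ contribute at most $\varepsilon G_m(\eta)$.

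Now let $t<m$. Then $g(\xi_tu)=\mathbb E^{\xi_tu}f(X_{2m-t},\dots)$. The bracket sums to zero over $u$, so we may subtract the constant $\mathbb Ef(X_{2m-t},\dots)$ from $g(\xi_tu)$. Since $2m-t\ge m+1$, the difference has modulus at most
$$\varphi(\xi_tu,m)\le\psi(m)\,\|\xi_tu\|\le C\psi(m)\sum_{s=0}^t h(S_s-S_t).$$
Here we used $R(\xi_tu)=\{S_s-S_t-u:0\le s\le t\}$ and $h(x-u)\le Ch(x)$. Summing over $t<m$ and exchanging the sums over $s$ and $t$ gives (2.1).

**Step 2: the worst history.** Summing (T) over $x\in R(\eta)$ gives
$$G_s(\eta)\le K\|\eta\|(s+1)^{-1-\alpha},$$
which is summable in $s$. So (2.1) yields
$$\psi(n)\le C\varepsilon\big[(m+1)^{-1-\alpha}+\psi(m)\big].$$
Let $M=\max_{n\le n_0}(n+1)^{1+\alpha}\psi(n)$, which is finite. As $n+1\le2(m+1)$, we obtain $M\le C_1\varepsilon(1+M)$, with $C_1$ independent of $n_0$. Take $\varepsilon_0=1/(2C_1)$. Then $M\le2C_1\varepsilon$, so
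$$\psi(n)\le C\varepsilon(n+1)^{-1-\alpha}\qquad\text{for all }n\ge0.\tag{2.2}$$

**Step 3: the walk's own history.** Since $R(\xi_k)=\{S_j-S_k:0\le j<k\}$,
$$\mathbb E\,G_s(\xi_k)\le\sum_{j<k}\mathbb E\sum_{t\ge k+s}\mathbf 1\{S_t=S_j\}\,h(S_{k+s}-S_t).$$
In the $j$th term, condition on $\mathcal F_j$ and apply (T) with $x=0$. This gives
$$\mathbb E\,G_s(\xi_k)\le\sum_{j<k}K(k-j+s+1)^{-1-\alpha}\le C(s+1)^{-\alpha}.$$
Now put $\eta=\xi_k$ in (2.1), take expectations and use (2.2):
$$\mathbb E\,\varphi(\xi_k,n)\le C\varepsilon(m+1)^{-\alpha}+C\varepsilon\,m\,\psi(m)\le C\varepsilon(n+1)^{-\alpha}.\qquad\square$$

## 3. From forgetting to limit theorems

**Proposition 3.** *Under the assumptions of Theorem 2, statements (a)–(c) of Theorem 1 hold.*

*Proof.* Let $k\ge0$ and $j\ge1$, let $A$ be $\mathcal F_k$-measurable, and let $f$ be a function of finitely many steps. Conditioning on $\mathcal F_k$ and applying Theorem 2 gives
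$$\big|\mathbb E[A\,f(X_{k+j},\dots)]-\mathbb EA\;\mathbb Ef(X_j,\dots)\big|\le C\varepsilon j^{-\alpha}\|A\|_\infty\|f\|_\infty.$$
The case $A=1$ shows that
$$\mathbb Ef(X_j,\dots)\ \text{ converges as }j\to\infty,\text{ with error at most }Cj^{-\alpha}\|f\|_\infty.\tag{3.1}$$
Combining that case with the general one gives
$$\big|\operatorname{Cov}\big(A,f(X_{k+j},\dots)\big)\big|\le Cj^{-\alpha}\|A\|_\infty\|f\|_\infty,\tag{3.2}$$
where $\operatorname{Cov}(A,B)=\mathbb E[AB]-\mathbb EA\,\mathbb EB$, also for complex variables.

Fix $v\in\mathbb R^d$ and put $Y_j=v\cdot(X_j-\mathbb EX_j)$ and $V_n=\operatorname{Var}(v\cdot S_n)$. Constants may now also depend on $v$.

**(a)** By (3.1), $\theta=\lim_j\mathbb EX_j$ exists and $|\mathbb EX_j-\theta|\le Cj^{-\alpha}$. Summing over $j$ gives the bound on the mean.

By (3.2), $V_n\le Cn^{2-a}$ with $a=\min(\alpha,1/2)$. Fix an integer $q>1/a$. Chebyshev's inequality and the Borel–Cantelli lemma give $S_n/n\to\theta$ almost surely along $n=j^q$. The steps are bounded and $(j+1)^q/j^q\to1$, so the whole sequence converges.

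**(b)** By (3.1), $\operatorname{Cov}(Y_k,Y_{k+j})$ converges to some $\gamma_j$ as $k\to\infty$, with error at most $Ck^{-\alpha}$, uniformly in $j\ge0$. For $j\ge1$, (3.2) bounds both this covariance and $\gamma_j$ by $Cj^{-\alpha}$. Using the better of the two bounds,
$$|\operatorname{Cov}(Y_k,Y_{k+j})-\gamma_j|\le C(k+j)^{-\alpha}.$$
As $\alpha>1$, the series $\sigma^2=\gamma_0+2\sum_{j\ge1}\gamma_j$ converges, and
$$V_n-V_{n-1}=\operatorname{Var}Y_n+2\sum_{j=1}^{n-1}\operatorname{Cov}(Y_{n-j},Y_n)=\sigma^2+O(n^{1-\alpha}).\tag{3.3}$$
Sum over $n$. By polarisation in $v$, this proves (b), with $v^{\mathsf T}\Sigma v=\sigma^2$.

**(c)** We use a classical block argument, in the form given by Newman [N]. For stationary mixing sequences the conclusion goes back to Ibragimov [I].

Put $y_j=Y_j/\sqrt n$. Cut $\{1,\dots,n\}$ into consecutive blocks of length $m=\lceil n^{1/5}\rceil$, the last possibly shorter. Let $T_1,T_2,\dots$ be the sums of the $y_j$ over the blocks.

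For a block $(k,k']$, let $A=y_1+\dots+y_k$ and $T=y_{k+1}+\dots+y_{k'}$. Then
$$e^{iA}=1+\sum_{a\le k}(e^{iy_a}-1)\,e^{i(y_1+\dots+y_{a-1})},$$
$$e^{iT}=1+\sum_{k<b\le k'}(e^{iy_b}-1)\,e^{i(y_{b+1}+\dots+y_{k'})}.$$
The term indexed by $a$ is $\mathcal F_a$-measurable. The term indexed by $b$ is a function of $X_b,\dots,X_{k'}$. Both are $O(n^{-1/2})$. The same is true of $y_a$ and $y_b$ themselves, so (3.2) gives
$$
\begin{aligned}
|\operatorname{Cov}(e^{iA},e^{iT})|+|\operatorname{Cov}(A,T)|&\le\frac Cn\sum_{a\le k<b\le k'}(b-a)^{-\alpha}\\
&\le\frac Cn\sum_{j=1}^mj^{1-\alpha}=o(m/n).
\end{aligned}
$$
There are $O(n/m)$ blocks. Splitting them off one at a time,
$$\mathbb E\,e^{i\sum_lT_l}=\prod_l\mathbb E\,e^{iT_l}+o(1),\qquad\sum_l\operatorname{Var}T_l=\frac{V_n}n+o(1)=\sigma^2+o(1).$$
Each $T_l$ is centred and bounded by $Cm/\sqrt n$. By Taylor's formula,
$$\mathbb E\,e^{iT_l}=e^{-\frac12\operatorname{Var}T_l}+O(m^3n^{-3/2}).$$
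These errors add up to $O(m^2/\sqrt n)=o(1)$, and all the factors have modulus at most $1$. Hence $\mathbb E\,e^{iv\cdot(S_n-\mathbb ES_n)/\sqrt n}\to e^{-v^{\mathsf T}\Sigma v/2}$. Finally, $\mathbb ES_n-n\theta$ is bounded by (a). $\square$

## 4. The three models

**Condition (L)** holds in each model with $\varepsilon=O(\beta)$.

For ERW, the step distribution depends only on whether the walk has already left the current site, and we can take $\varepsilon=\beta/d$.

For RRW, let $U$ be the support of $w_0$ and let $\beta\le\frac12\min_Uw_0$. The weights of the edges leaving the current site are determined by the earlier steps from that site, and they are within $\beta$ of $w_0$.

For RWRE, let $u_1,\dots,u_j$ be the earlier steps from the current site, and put $\Pi=W(u_1)\cdots W(u_j)$. Independence of the sites gives
$$p(u\mid\eta)=\mathbb E[W(u)\Pi]/\mathbb E[\Pi].$$
If $\mathbb E[\Pi]=0$, the history has probability zero and we set $p(u\mid\eta)=\mathbb EW(u)$. In both cases $p(\cdot\mid\eta)$ is an average of values of $W$. So (L) holds with $\varepsilon=4d\beta$, and $p(\cdot\mid\eta)$ gives the steps in the last $r$ coordinates equal probabilities, with total at least $\delta$.

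**Condition (T)** follows from Lemma 4 for RRW. It follows from Lemma 5 for RWRE, and for ERW with $\delta=(d-1)/d$.

**Lemma 4.** *Suppose that $p(\cdot\mid\emptyset)$ has nonzero mean and that (L) holds with $\varepsilon$ small enough. Then (T) holds with $\alpha=3$. The threshold for $\varepsilon$, and the constants $K$ and $\kappa$, depend only on $U$ and $p(\cdot\mid\emptyset)$.*

*Proof.* Let $\kappa$ be a positive multiple of the mean, small enough that $\sum_up(u\mid\emptyset)e^{-2\kappa\cdot u}<1$. By (L), there is $\rho<1$ such that, for all small $\varepsilon$ and all $\eta$,
$$\sum_up(u\mid\eta)e^{-2\kappa\cdot u}\le\rho^2,\qquad\text{and hence}\qquad\sum_up(u\mid\eta)e^{-\kappa\cdot u}\le\rho.$$
For $s\le t$,
$$
\begin{aligned}
\mathbf 1\{S_t=x\}\,h(S_s-S_t)&\le e^{\kappa\cdot(x-S_t)}\big(1+e^{\kappa\cdot(S_s-S_t)}\big)\\
&\le h(x)\big(e^{-\kappa\cdot S_t}+e^{-\kappa\cdot S_s-2\kappa\cdot(S_t-S_s)}\big).
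\end{aligned}
$$
Conditioning one step at a time bounds the expectation by $2h(x)\rho^t$. Sum over $t\ge s$. $\square$

**Lemma 5.** *Let $U$ be the set of unit vectors and let $r\ge5$. Suppose that for every history the $2r$ steps in the last $r$ coordinates have equal probabilities, with total at least $\delta$. Then (T) holds with $\kappa=0$, $\alpha=(r-4)/2$ and $K=K(r,\delta)$.*

*Proof.* Call these $2r$ steps *transverse*. As in [HS], let $\tau_j$ be the time of the $j$th transverse step, with $\tau_0=0$, and let $Z_j$ consist of the last $r$ coordinates of $S_{\tau_j}$. Let $N_t$ be the number of transverse steps up to time $t$.

Given the past, each step is transverse with probability at least $\delta$, and its direction is then uniform. Therefore, under $\mathbb P^\eta$:

- $Z$ is a simple random walk on $\mathbb Z^r$;
- $\mathbb E^\eta[\tau_{j+1}-\tau_j\mid\mathcal F_{\tau_j}]\le1/\delta$;
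- $\mathbb E^\eta e^{-N_t}\le e^{-(1-1/e)\delta t}$, so that $\mathbb P^\eta(N_t<\delta t/2)\le e^{-\delta t/8}$.

Let $z$ consist of the last $r$ coordinates of $x$. Suppose $t\ge s$ and $S_t=x$. Then either $N_t<\delta t/2$, or $t\in[\tau_j,\tau_{j+1})$ for some $j\ge\delta s/2$ with $Z_j=z$. By (1.1),
$$\sum_{t\ge s}\mathbb P^\eta(S_t=x)\le\sum_{t\ge s}e^{-\delta t/8}+\frac1\delta\sum_{j\ge\delta s/2}\mathbb P^\eta(Z_j=z)\le K(s+1)^{1-r/2}.\qquad\square$$

**Proof of Theorem 1.** Each model satisfies (L) with $\varepsilon=O(\beta)$, and satisfies (T) with constants that are uniform for small $\beta$. Proposition 3 gives (a)–(c). The last two assertions follow from $\theta=\lim_j\mathbb EX_j$. $\square$

*Remark.* For RWRE, $Z$ and $N_t$ need not be independent. The pointwise bound $\mathbb P^\eta(S_t=x)\le Ct^{-r/2}$ used in [HH, §6.4] therefore does not follow just by conditioning on $N_t$. Our proof needs only the summed bound, which requires no such independence.

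## 5. Complement: the formulas and abstract theorems of [HH]

This section is not needed for Theorem 1.

Fix a unit vector $v$ and let $c_n=\mathbb E\,e^{i\lambda v\cdot S_n}$. The expansion of [HH], evaluated at frequency $\lambda v$, is the recursion
$$c_0=1,\qquad c_n=\sum_{m=1}^n\pi_m\,c_{n-m}.\tag{5.1}$$
It determines the coefficients $\pi_m=\pi_m(\lambda)$ uniquely, so we may take it as their definition. Since $c_n=1$ at $\lambda=0$, their Taylor series have the form
$$\pi_m=\mathbf 1_{\{m=1\}}+i\lambda a_m-\tfrac12\lambda^2q_m+\cdots.$$
Let $\vartheta_n=\mathbb E[v\cdot X_n]$. Comparing the coefficients of $\lambda$ and $\lambda^2$ in (5.1) gives
$$
\begin{aligned}
\vartheta_n&=\sum_{m\le n}a_m,\\
V_n-V_{n-1}&=\sum_{m\le n}q_m-\vartheta_n^2-2\sum_{m\le n}a_m\sum_{l=n-m+1}^{n-1}\vartheta_l.
\end{aligned}\tag{5.2}
$$
The formulas of [HH, §3] for $\vartheta=v\cdot\theta$ and $\sigma^2=v^{\mathsf T}\Sigma v$ are
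$$\vartheta=\sum_ma_m,\qquad\sigma^2=\sum_mq_m-\vartheta^2-2\vartheta\sum_m(m-1)a_m.\tag{5.3}$$

In the setting of Theorem 1, the first formula is immediate from (5.2). For the second, condition on $X_1$ and apply (2.2) to get $a_m=\vartheta_m-\vartheta_{m-1}=O(m^{-1-\alpha})$. When $\alpha>1$, let $n\to\infty$ in (5.2), using (3.3) on the left and dominated convergence in the last term. This shows that $\sum_mq_m$ converges and proves the second formula.

Theorems 4.1 and 5.1 of [HH] deduce limit laws for any walk from bounds on the $\pi_m$. Their Assumptions (LLN) and (CLT) imply, respectively, conditions (A1) and (A2) below. Here $b_m\ge0$, $b_1\ge1$, and the bounds are uniform in $m$, $v$ and $|\lambda|\le1$.

**(A1)** $\sum_mb_m<\infty$, $\ a_m=O(b_m)$, and $\pi_m=\mathbf 1_{\{m=1\}}+i\lambda a_m+O(\lambda^2mb_m)$.

**(A2)** In addition, $\sum_mmb_m<\infty$, $\ q_m=O(mb_m)$, and
$$\pi_m=\mathbf 1_{\{m=1\}}+i\lambda a_m-\tfrac12\lambda^2q_m+O(|\lambda|^3m^2b_m).$$

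No smallness is assumed. Put $B_n=\sum_m\min(m,n)\,b_m$ and $H_n=\sum_m\min(m,n)\,mb_m$.

**Proposition 6.** *Define $\vartheta$, and under (A2) also $\sigma^2$, by (5.3). Under (A1), for all real $\lambda$,*
$$|\mathbb E[v\cdot S_n]-n\vartheta|\le CB_n,\qquad|c_n-e^{i\lambda\vartheta n}|\le C\Big(|\lambda|B_n+\lambda^2n\sum_{m\le n}mb_m\Big).$$
*Under (A2), $B_n$ is bounded, $|V_n-n\sigma^2|\le CH_n$, and*
$$\big|c_n-e^{i\lambda\vartheta n-\lambda^2\sigma^2n/2}\big|\le C\Big(|\lambda|+\lambda^2H_n+|\lambda|^3\sum_{j\le n}\sum_{m\le j}m^2b_m\Big).$$

*Proof.* By (5.2), $|\vartheta_l-\vartheta|\le C\sum_{m>l}b_m$. Summing over $l\le n$ gives the bound on the mean.

Under (A2), $\sum_l|\vartheta_l-\vartheta|$ and $\sum_mm|a_m|$ are finite. So replacing every $\vartheta_l$ by $\vartheta$ in the second line of (5.2) causes errors that are summable over $n$. Extending the sums to all $m$ then costs $O(\sum_{m>n}mb_m)$. Summing over $n$ gives the bound on $V_n$. In particular $\sigma^2\ge0$.

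The bounds on $c_n$ are trivial for $|\lambda|>1$, so let $|\lambda|\le1$. For $z\in\mathbb C$, let
$$\Delta_j=z^j-\sum_{m\le j}\pi_mz^{j-m},$$
which is the amount by which the sequence $z^j$ fails to solve (5.1). By (5.1), the formal power series $\sum_nc_nx^n$ is the inverse of $1-\sum_m\pi_mx^m$. Hence $z^n-c_n=\sum_{j=1}^n\Delta_jc_{n-j}$. The $c_n$ are characteristic functions, so $|c_n|\le1$, and
$$|c_n-z^n|\le\sum_{j=1}^n|\Delta_j|.\tag{5.4}$$

Take $z=e^{i\lambda\vartheta}$ for the first bound and $z=e^{i\lambda\vartheta-\lambda^2\sigma^2/2}$ for the second. In both cases the exponent is $O(|\lambda|)$ and has nonpositive real part. So Taylor's formula gives, uniformly in $1\le m\le j$,
$$z^{j-m}=z^{j-1}+O(m|\lambda|),\qquad z^{j-m}=z^{j-1}\big(1-i(m-1)\lambda\vartheta\big)+O(m^2\lambda^2).$$

In the first case it follows that
$$\pi_mz^{j-m}=z^{j-1}\big[\mathbf 1_{\{m=1\}}+i\lambda a_m\big]+O(\lambda^2mb_m).$$
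The brackets, summed over all $m\ge1$, give $1+i\lambda\vartheta=z+O(\lambda^2)$. Hence
$$|\Delta_j|\le C\Big(|\lambda|\sum_{m>j}b_m+\lambda^2\sum_{m\le j}mb_m\Big).$$

In the second case,
$$\pi_mz^{j-m}=z^{j-1}\Big[\mathbf 1_{\{m=1\}}+i\lambda a_m+\lambda^2(m-1)\vartheta a_m-\tfrac12\lambda^2q_m\Big]+O(|\lambda|^3m^2b_m).$$
By (5.3), the brackets sum to $1+i\lambda\vartheta-\frac12\lambda^2(\sigma^2+\vartheta^2)=z+O(|\lambda|^3)$. Hence
$$|\Delta_j|\le C\Big(|\lambda|\sum_{m>j}b_m+\lambda^2\sum_{m>j}mb_m+|\lambda|^3\sum_{m\le j}m^2b_m\Big).$$
Inserting these estimates in (5.4) completes the proof. $\square$

To compare with [HH], let $v=k/|k|$. Taking $\lambda=|k|/n$ gives the error terms of their Theorem 4.1.

For their Theorem 5.1, take $\lambda=|k|/\sqrt n$ and divide by the Gaussian, which costs a factor $M=e^{|k|^2\sigma^2/2}$. For any $\gamma>0$ we have $Mm^2\le m^{2+\gamma}+M^{1+1/\gamma}m$. The relative error is therefore
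$$O\Big(|k|e^{C|k|^2}n^{-1/2}+|k|^2e^{C|k|^2}\frac{H_n}n+|k|^3n^{-3/2}\sum_{j\le n}\sum_{m\le j}m^{2+\gamma}b_m\Big).$$
This is their bound, without their additional term $D_n$. They state both theorems for the logarithm of the characteristic function. That form is equivalent once the relative error is at most $1/2$, which under their assumptions holds for each $k$ and all large $n$.
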